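\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\div}{\mathop{{\rm div}}}

\begin{document}

\title[Boundary blow-up and $Q$-curvature]{Boundary blow-up and constant $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fourth-order Liouville equation $\Delta^2u=6e^{4u}$
has, on every smooth bounded domain, solutions which tend to $+\infty$
at the boundary. Every smooth bounded domain of $\RR^4$ therefore carries
complete, asymptotically hyperbolic conformal metrics of constant
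$Q$-curvature. So does every smooth compact domain of an Einstein
four-manifold with nonnegative scalar curvature. The hyperbolic radius
$e^{-u}$ of our solutions is of class $C^{2+1/2}$ up to the boundary, and
no better. In place of the maximum principle, the proof uses a thin
boundary layer and a uniform right inverse for a Fuchsian operator with
complex indices.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\RR^4$ be a bounded domain with smooth boundary, and let
$d$ be the distance to $\pa\Omega$. We study the problem
\begin{equation}\label{eq:liouville}
\Delta^2u=6e^{4u}\ \text{ in }\Omega,\qquad u\to+\infty\ \text{ as }d\to0.
\end{equation}
The equation says that $e^{2u}|dx|^2$ has the $Q$-curvature of hyperbolic
space, just as $\Delta u=e^{2u}$ in the plane says that the Gauss
curvature is $-1$. Thus (\ref{eq:liouville}) asks for a four-dimensional
counterpart of the Poincar\'e metric; it is the Loewner--Nirenberg problem
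for $Q$-curvature. As in the plane, we call $v=e^{-u}$ the
\emph{hyperbolic radius}. The background is as follows.
\begin{enumerate}
\item On a bounded plane domain, Liouville's equation has a maximal
solution. Kichenassamy \cite{K1} proved that its hyperbolic radius is
$C^{2+\alpha}$ up to the boundary if the domain is $C^{2+\alpha}$, by
reduction to a degenerate equation of Fuchsian type.
\item In higher dimensions, complete conformal metrics of constant
negative \emph{scalar} curvature exist on smooth domains \cite{LN} and on
compact manifolds with boundary \cite{AM}. Their boundary regularity is
studied in \cite{ACF,K2,M1}, and the domains of the sphere which carry
them are characterized in \cite{La}.
\item On \emph{closed} four-manifolds, conformal metrics of constant
$Q$-curvature exist under assumptions on the Paneitz operator and on the
total $Q$-curvature \cite{CY,DM}.
\item On balls, blow-up solutions of fourth-order equations can be found
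among radial functions; see \cite{AGG} for the exponential nonlinearity,
and \cite{GOR} for constant $Q$-curvature in dimension at least five.
\item G.~Li \cite{Li} constructed asymptotically hyperbolic metrics of
constant $Q$-curvature by perturbation, in conformal classes close to that
of a Poincar\'e--Einstein metric, and showed that they come in
infinite-dimensional families.
\end{enumerate}
To our knowledge, it was not known whether (\ref{eq:liouville}) can be
solved on a general smooth domain. The existence proofs in (1) and (2)
rest on the comparison principle, which fails here. Minimization is not
available either. Near the boundary, the linearized operator is close to
$\Delta^2-24d^{-4}$, and $24$ exceeds the Hardy--Rellich constant $9/16$,
so that the solutions sought have infinite Morse index.

We solve the problem on all smooth domains, in any dimension. Write
$H=-\Delta d$ for the sum of the principal curvatures of the boundary.
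\begin{theorem}\label{th:domain}
Let $\Omega\subset\RR^n$, $n\geq2$, be a bounded domain of class
$C^\infty$. Then (\ref{eq:liouville}) has infinitely many solutions for
which $v=e^{-u}$ belongs to $C^{2+1/2}(\overline\Omega)$ and
\begin{equation}\label{eq:exp}
v=d-\tfrac16Hd^2+O(d^{5/2}).
\end{equation}
If $n=4$, the metrics $v^{-2}|dx|^2$ are complete, their sectional
curvatures tend to $-1$ at the boundary, and their $Q$-curvature is
identically $6$.
\end{theorem}

This is a special case of a result on manifolds. Let $(M,g)$ be compact
and connected, of dimension $n\geq2$, with smooth nonempty boundary
$\Sigma$. Let $P=\Delta_g^2+P'$, where $P'$ is a real operator of order at
most two with smooth coefficients, and $P1=0$. Given $Q,K\in C^\infty(M)$,
consider
\begin{equation}\label{eq:main}
Pu+Q=Ke^{4u}\quad\text{in }M\setminus\Sigma.
\end{equation}
If $n=4$, and $P$ and $Q$ are the Paneitz operator and the $Q$-curvature,
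\[
P=\Delta^2-\div\big((\tfrac23Rg-2\,\mathrm{Ric})\nabla\big),\qquad
Q=-\tfrac16\big(\Delta R-R^2+3|\mathrm{Ric}|^2\big),
\]
then (\ref{eq:main}) means that $e^{2u}g$ has $Q$-curvature $K$. A
\emph{defining function} is a smooth function which is positive in the
interior, and vanishes on $\Sigma$ with nonzero differential. We make two
linear assumptions.
\begin{itemize}
\item[(H1)] If $Pf=0$ in $M$ and $f=\pa_\nu f=0$ on $\Sigma$, then $f=0$.
\item[(H2)] There is a defining function $\rho$ such that $P\rho=0$.
\end{itemize}
\begin{theorem}\label{th:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $K>0$ on $\Sigma$. For every
$\rho$ as in {\rm(H2)} and every small $\eps>0$, equation (\ref{eq:main})
has a smooth solution $u_\eps$ with the following properties.
\begin{itemize}
\item[(a)] The function $v=e^{-u_\eps}$ belongs to $C^{2+1/2}(M)$, and
$v=0$, $|\nabla v|=(K/6)^{1/4}$ on $\Sigma$. If $K=6$ near $\Sigma$, then
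(\ref{eq:exp}) holds.
\item[(b)] If $\alpha>1/2$, $v$ is not of class $C^{2+\alpha}$ near any
point of $\Sigma$.
\item[(c)] As $\eps\to0$, $\eps u_\eps\to-\rho$ locally uniformly in
$M\setminus\Sigma$.
\end{itemize}
\end{theorem}
\begin{theorem}\label{th:einstein}
Let $(M,g)$ be a compact Einstein four-manifold with boundary, and let
$\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. Assume that
$\lambda_1+R/6>0$, as is the case if $R\geq0$. Then every smooth function
on $M$ which is positive on $\Sigma$ is the $Q$-curvature of a complete
conformal metric on the interior. For the constant $6$, this metric may be
taken asymptotically hyperbolic.
\end{theorem}
\begin{remark}
Theorem \ref{th:einstein} applies to all smooth domains with nonempty
boundary in $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$, flat tori and
Ricci-flat K3 surfaces. The domain need not be close to any model.
\end{remark}
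\begin{remark}
By (H1), a solution of $P\rho=0$ vanishing on $\Sigma$ is determined by
its normal derivative, which may be prescribed freely. The functions
allowed in (H2) therefore form an open cone in a copy of
$C^\infty(\Sigma)$, and by (c) each of them is the rescaled limit of
blow-up solutions. In particular, and in contrast with the second-order
case, blow-up solutions admit no common lower bound at any point.
\end{remark}
\begin{remark}
For the Paneitz operator, (H1) and (H2) are conformally invariant, and
together they are stable under small perturbations of $g$. They do not
always hold. On the product of $[-\ell,\ell]$ with a closed hyperbolic
three-manifold, averaging and symmetrizing $\rho$ would give an even
defining function of $[-\ell,\ell]$ with $f''''+4f''=0$, and there is none
if $\ell\geq\pi/2$. We do not settle existence on such manifolds, nor the
$Q$-curvature problem in dimensions other than four.
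\end{remark}

The next section describes the proof and states its main steps.

\section{Outline of the proof and plan of the paper}

We look for solutions which are very negative in the interior, where the
equation is then almost linear: $u\approx-\rho/\eps$. All the nonlinear
behavior takes place in a layer of width $\eps$ along $\Sigma$, where $u$
is almost one-dimensional. This supplies a small parameter on an arbitrary
domain.

Several ingredients have precedents. Adimurthi, Robert and Struwe
\cite{ARS} found that rescaled solutions of the four-dimensional Liouville
equation may converge to a nonpositive biharmonic function. A boundary
layer is matched to a linear interior problem, for a second-order equation
with exponential nonlinearity, in \cite{DPV}. The complex indices below,
and the underdetermined character of the linearized problem, appear in
\cite{Li}, which relies on \cite{M2}. The use of a renormalized unknown
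and of scaled interior estimates follows \cite{K1}.

In section \ref{sec:prel}, we reduce to the following situation:
\begin{equation}\label{eq:norm}
\text{on }\{\rho\leq\rho_0\},\quad K=6\ \text{ and $\rho$ is the distance to }\Sigma.
\end{equation}
After this reduction, $P$ still has principal symbol $|\xi|_g^4$, but it
may contain further terms of order three. We set
\[
t=\rho/\eps,\qquad D=t\pa_t=\rho\pa_\rho.
\]
The profile of the layer is given by
\begin{theorem}\label{th:profile}
The equation $U''''=6e^{4U}$ has a solution on $(0,\infty)$ such that, with
$\Theta=U+\ln t$:
\begin{itemize}
\item[(i)] as $t\to\infty$, $U=-t+O(1)$, $U'=O(1)$, and
$U^{(j)}=O(e^{-4t})$ for $j\geq2$;
\item[(ii)] as $t\to0$, $D^j\Theta=O(t^{3/2})$ for all $j\geq0$, and
$\limsup t^{-3/2}|\Theta|>0$.
\end{itemize}
\end{theorem}
The proof is in section \ref{sec:profile}. We then take
\begin{equation}\label{eq:u0}
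u_0=U(\rho/\eps)-\ln\eps+\varphi=-\ln\rho+\Theta(t)+\varphi,
\end{equation}
where $\varphi$ is smooth, independent of $\eps$, and zero on $\Sigma$.
The renormalized unknown $w=u-u_0$ must solve
\begin{equation}\label{eq:w}
Lw=-\cE+\cN(w),
\end{equation}
where
\[
L=P-4Ke^{4u_0},\quad \cE=Pu_0+Q-Ke^{4u_0},\quad
\cN(w)=Ke^{4u_0}(e^{4w}-1-4w).
\]
The operator $\rho^4L$ is Fuchsian, with indicial polynomial
\begin{equation}\label{eq:indicial}
\cI(\lambda)=\lambda(\lambda-1)(\lambda-2)(\lambda-3)-24
=(\lambda+1)(\lambda-4)(\lambda^2-3\lambda+6).
\end{equation}
Its indices are $-1$, $4$ and $\frac32\pm i\tau$, where
$\tau=\sqrt{15}/2$.

We solve (\ref{eq:w}) in a space $X$ of functions of size $\rho^{5/4}$,
with right-hand sides in a space $Y$ of functions of size $\rho^{-11/4}$.
These spaces do not depend on $\eps$; they are defined in section
\ref{sec:prel}, along with the vector fields $Z$ and the symbol $O_b$. The
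exponent $5/4$ lies below $3/2$, so that both oscillating modes are
allowed at the boundary. It lies between $1$ and $2$, so that the layer
can be joined to the clamped problem for $P$ in the interior.

Section \ref{sec:error} fixes $\varphi$ and proves
\begin{theorem}\label{th:error}
For a suitable $\varphi$, we have $\cE=O_b(\eps^{-3}t^{-2}e^{-t}+1)$, and
$\|\cE\|_Y\leq C\eps^{-1/4}$.
\end{theorem}
The central step, carried out in section \ref{sec:linear}, is
\begin{theorem}\label{th:linear}
For small $\eps$, the operator $L:X\to Y$ has a linear right inverse whose
norm is bounded independently of $\eps$.
\end{theorem}
A contraction argument (section \ref{sec:fixed}) then gives
\begin{theorem}\label{th:fixed}
For small $\eps$, equation (\ref{eq:w}) has a solution with
$\|w\|_X\leq C\eps^{-1/4}$.
\end{theorem}
Finally, integration along the normals improves the decay of $w$:
\begin{theorem}\label{th:decay}
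This solution satisfies $|Z^Jw|\leq C\eps t^{3/2}$ for $t\leq1$ and
$|J|\leq3$.
\end{theorem}
Section \ref{sec:decay} proves this estimate and deduces theorem
\ref{th:main} from it. Constants $C$ never depend on $\eps$.

\section{Preliminary reductions and notation}
\label{sec:prel}

\subsection{Proof of theorems \ref{th:domain} and \ref{th:einstein}}

We derive them from theorem \ref{th:main}. In both cases
$P=-\Delta(-\Delta+c)$, with $c=0$ or $c=R/6$, and $\lambda_1+c>0$. If $f$
is as in (H1), then
\[
0=\int fPf=\int(\Delta f)^2+c|\nabla f|^2\geq(\lambda_1+c)\int|\nabla f|^2,
\]
so $f=0$. Next, let $\rho$ solve
\[
-\Delta\rho+c\rho=1\ \text{ in }M,\qquad\rho=0\ \text{ on }\Sigma.
\]
Then $P\rho=0$, and $\rho$ is a defining function by the maximum principle
and Hopf's lemma. Thus theorem \ref{th:main} applies, and (c) shows that it
provides infinitely many solutions. Since $v$ is of class $C^2$ and
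vanishes simply on $\Sigma$, the metric $v^{-2}g$ is complete and its
sectional curvatures tend to $-|\nabla v|^2$ at $\Sigma$. \qed

\subsection{Normalization}
\label{ssec:norm}

Choose $\omega,\omega'\in C^\infty(M)$ such that, near $\Sigma$,
\[
e^{\omega}=|\nabla\rho|_g,\qquad e^{4\omega'}=6|\nabla\rho|_g^4/K.
\]
Replace $g$, $u$, $P$, $Q$ and $K$ respectively by
\[
e^{2\omega}g,\quad u-\omega',\quad e^{-4\omega}P,\quad
e^{-4\omega}(Q+P\omega'),\quad e^{4\omega'-4\omega}K.
\]
Equation (\ref{eq:main}), the conditions (H1), $P1=0$ and $P\rho=0$, and
the principal symbol $|\xi|_g^4$ are all preserved. Now $K=6$ and
$|\nabla\rho|=1$ near $\Sigma$, so (\ref{eq:norm}) holds for some small
$\rho_0$. We keep this normalization until section \ref{ssec:end}.

We identify $\{\rho\leq\rho_0\}$ with $[0,\rho_0]\times\Sigma$ by means of
normal geodesics. Let $\gamma$ be the metric of $\Sigma$, and
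$P_0=(\pa_\rho^2+\Delta_\gamma)^2$. On this collar,
\begin{equation}\label{eq:P0}
P-P_0=\rho P_4+P_3,
\end{equation}
where $P_j$ has order at most $j$ and smooth coefficients.

The problem $Pf=h$, $f=\pa_\nu f=0$ on $\Sigma$, is elliptic. It has index
zero, because the same problem for $\Delta_g^2$ is invertible. By (H1), it
has a solution operator $G_P:H^k(M)\to H^{k+4}(M)$ for every $k\geq0$.

\subsection{Weighted spaces}

Fix a finite family of smooth vector fields $Z$, tangent to $\Sigma$,
which generates all such fields. We may assume that, on the collar, its
nonzero members are $D$ and fields on $\Sigma$ independent of $\rho$. We
write $Z^J$ for a product of $|J|$ of them. The notation $f=O_b(m)$ means
that $|Z^Jf|\leq C_Jm$ for all $J$. Since $Z\rho/\rho$ is smooth, a
function $F(\rho/\eps)$ is $O_b(m)$ as soon as $|D^jF|\leq C_jm$ for all
$j$.

\begin{defn}
Fix an integer $k>n/2+7$. For real $a$, $H_a$ is the space with norm
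\[
\|f\|_a^2=\sum_{|J|\leq k}\int_M|\rho^{-a}Z^Jf|^2\,\frac{dv_g}{\rho}.
\]
We let $Y=H_{-11/4}$, and we let $X$ be the space with norm
$\|w\|_X=\sum_{j=0}^4\|\nabla^jw\|_{5/4-j}$.
\end{defn}
In the variable $\ln\rho$, $H_0$ is the usual Sobolev space of order $k$ on
a manifold with cylindrical ends, and $H_a=\rho^aH_0$. Hence
\begin{equation}\label{eq:sobolev}
|Z^Jf|\leq C\rho^a\|f\|_a\quad(|J|\leq7),\qquad
\|f_1f_2\|_{a_1+a_2}\leq C\|f_1\|_{a_1}\|f_2\|_{a_2}.
\end{equation}
Multiplication by a function which is $O_b(\rho^c)$ maps $H_a$ to
$H_{a+c}$. Also, $H_a\subset H_{a'}$ if $a\geq a'$, and
$H^k(M)\subset H_{-1/2}$.

\subsection{Levinson's theorem}

We shall use the following form of it \cite[ch.~3, \S8]{CL}. Let $A$ be a
constant matrix with distinct eigenvalues $\lambda$ and eigenvectors
$e_\lambda$, and let $B(s)$ be integrable on a half-line. Then the system
$x'=(A+B(s))x$ has a basis of solutions of the form
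$e^{\lambda s}(e_\lambda+o(1))$ at the infinite end of this half-line.

\section{Construction of the profile and proof of theorem \ref{th:profile}}
\label{sec:profile}

It suffices to find a function with $U'<0$ and
\begin{equation}\label{eq:energy}
U'U'''-\tfrac12(U'')^2=\tfrac32e^{4U},
\end{equation}
since differentiating this relation gives $U''''=6e^{4U}$. Take $s=U$ as
independent variable, and write $U'=-p(s)$, $p=q^{2/3}$. Then $U''=pp_s$
and $U'''=-p(pp_s)_s$. The left side of (\ref{eq:energy}) is
$p^3p_{ss}+\frac12p^2p_s^2=\frac23q^{5/3}q_{ss}$, so that
(\ref{eq:energy}) becomes
\begin{equation}\label{eq:q}
q_{ss}=\tfrac94e^{4s}q^{-5/3}.
\end{equation}

On a half-line $s\leq s_0$, the contraction principle gives a bounded
solution $q\geq1$ of
\[
q(s)=1+\tfrac94\int_{-\infty}^s(s-r)e^{4r}q(r)^{-5/3}\,dr.
\]
It is increasing and convex, and $q_{ss}\leq\frac94e^{4s}$. It therefore
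extends to a solution of (\ref{eq:q}) on $\RR$. As $s\to-\infty$, $q-1$
and its derivatives are $O(e^{4s})$.

To study $s\to+\infty$, put $q=e^{3s/2}z$. Then
\[
z_{ss}+3z_s+\tfrac94(z-z^{-5/3})=0.
\]
This is a damped oscillator: the quantity
$\frac12z_s^2+\frac98z^2+\frac{27}8z^{-2/3}$ has derivative $-3z_s^2$, and
its sublevel sets are compact in $\{z>0\}$. By LaSalle's principle,
$(z,z_s)$ tends to the only equilibrium, $(1,0)$. The linearized equation
is $y''+3y'+6y=0$, with exponents $-\frac32\pm i\tau$, so the convergence
is exponential.

Thus $y=z-1$ solves $y''+3y'+(6+O(y))y=0$, with an integrable
perturbation. Moreover $y\not\equiv0$, since $z\to\infty$ as
$s\to-\infty$. Levinson's theorem gives $c\neq0$ such that
\[
z=1+e^{-3s/2}\big(\mathrm{Re}(ce^{i\tau s})+o(1)\big)\quad\text{as }s\to+\infty,
\]
and shows that $z_s=O(e^{-3s/2})$. By the equation, the same bound holds
for all higher derivatives of $z$.

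Now define
\[
t(s)=\int_s^\infty q^{-2/3}\,dr=\int_s^\infty e^{-r}z^{-2/3}\,dr.
\]
This is a decreasing diffeomorphism from $\RR$ onto $(0,\infty)$. Its
inverse $U$ satisfies $U'=-q(U)^{2/3}$, hence (\ref{eq:energy}). Statement
(i) follows from the behavior of $q$ at $-\infty$. As $s\to+\infty$,
\[
\Theta=s+\ln t=e^{-3s/2}\big(\mathrm{Re}(c'e^{i\tau s})+o(1)\big),
\qquad c'=-\frac{2c}{3(5/2-i\tau)}\neq0.
\]
Since $t\sim e^{-s}$, we have $\Theta=O(t^{3/2})$ and
$\limsup t^{-3/2}|\Theta|=|c'|$. Finally, $D\Theta=1-e^\Theta z^{2/3}$, and
$D$ acts on functions of $s$ as $-e^\Theta z^{2/3}\pa_s$. The bounds on
$D^j\Theta$ follow by induction. \qed

\medskip
We record two consequences. The function
\[
W(t)=24t^4e^{4U(t)}=24e^{4\Theta(t)}
\]
is positive, $D^jW=O(e^{-t})$ for all $j$, and $W=24+O(t)$ near $0$; we set
$W(0)=24$. Also, for any smooth $\varphi$ vanishing on $\Sigma$, the
function $E=\rho^4e^{4u_0}=e^{4\Theta+4\varphi}$ satisfies
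\begin{equation}\label{eq:E}
E=O_b(e^{-t})\ \text{ on }M,\qquad E-1=O_b(t)\ \text{ for }t\leq1.
\end{equation}

\section{Choice of $\varphi$ and proof of theorem \ref{th:error}}
\label{sec:error}

By the chain rule, there are functions $a_j\in C^\infty(M)$ such that, for
every $F$,
\begin{equation}\label{eq:chain}
P[F(\rho)]=a_4F''''+a_3F'''+a_2F''+a_1F'+a_0F.
\end{equation}
Here $a_4=|\nabla\rho|^4$ equals $1$ near $\Sigma$, and $a_0=P1=0$. Taking
$F$ linear, we find $a_1=P\rho=0$. This is where (H2) enters: the term
$U'$, which does not decay, drops out.

We choose
\[
\varphi=-\tfrac1{12}a_3\rho.
\]
Then $a_4-\frac K6e^{4\varphi}=\frac13a_3\rho+b\rho^2$, with
$b\in C^\infty(M)$. Since
$Ke^{4u_0}=\frac K6e^{4\varphi}\eps^{-4}U''''$, we obtain
\begin{equation}\label{eq:error}
\cE=\eps^{-3}a_3\big(\tfrac13tU''''+U'''\big)
+\eps^{-2}\big(bt^2U''''+a_2U''\big)+P\varphi+Q.
\end{equation}
The first bracket vanishes when $U$ is replaced by $-\ln t$. By theorem
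\ref{th:profile}, both brackets are therefore $O_b(t^{-2}e^{-t})$. This
proves the pointwise bound. It follows that
\[
\rho^{11/4}|Z^J\cE|\leq C\big(\eps^{-1/4}t^{3/4}e^{-t}+\rho^{11/4}\big),
\]
and integration with respect to $dv_g/\rho$ gives
$\|\cE\|_Y\leq C\eps^{-1/4}$. \qed

\section{A Fuchsian operator of order four}
\label{sec:linear}

\subsection{A weighted inequality on the half-line}

In this subsection, $\|\cdot\|$ is the norm of $L^2((0,\infty),dr/r)$, and
$D=r\pa_r$. For $\xi,\mu\geq0$ with $\xi+\mu>0$, let
\[
L_{\xi,\mu}=(\pa_r^2-\xi^2)^2-r^{-4}W(\mu r).
\]
\begin{lemma}\label{lem:apriori}
There is a constant $C$, independent of $\xi$ and $\mu$, such that
\begin{equation}\label{eq:apriori}
\|r^{-7/4}y\|\leq C\|r^{9/4}L_{\xi,\mu}y\|
\qquad\text{for all }y\in C_c^\infty(0,\infty).
\end{equation}
\end{lemma}
\begin{proof}
Dilating $r$ multiplies $(\xi,\mu)$ by a constant, and multiplies both
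sides of (\ref{eq:apriori}) by the same factor. We may therefore assume
that $\xi+\mu=1$, and that $y$ is real.

\emph{Step 1: large $r$.} Integration by parts gives
\[
\|r^{1-a}(y'\pm\xi y)\|^2=\|r^{1-a}y'\|^2+\xi^2\|r^{1-a}y\|^2
\pm(2a-1)\xi\int_0^\infty r^{-2a}y^2\,dr.
\]
If $\pm(2a-1)\geq0$, Hardy's inequality shows that this is at least
$a^2\|r^{-a}y\|^2+\xi^2\|r^{1-a}y\|^2$. Apply this four times in
succession: to $\pa_r+\xi$ with $a=\frac74$ and $a=\frac34$, and then to
$\pa_r-\xi$ with $a=-\frac14$ and $a=-\frac54$. We get an absolute constant
$c>0$ such that
\[
c\|r^{-7/4}(1+\xi r)y\|\leq\|r^{9/4}(\pa_r^2-\xi^2)^2y\|
\leq\|r^{9/4}L_{\xi,\mu}y\|+\|r^{-7/4}W(\mu r)y\|.
\]
One of $\xi$ and $\mu$ is at least $1/2$, and $W$ is bounded and tends to
$0$ at infinity. So there is $r_1>1$, independent of $\xi$ and $\mu$, such
that $W(\mu r)\leq\frac c2(1+\xi r)$ for $r\geq r_1$. Hence
\begin{equation}\label{eq:large}
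\|r^{-7/4}y\|\leq C\|r^{9/4}L_{\xi,\mu}y\|+C\|r^{-7/4}y\,1_{r<r_1}\|.
\end{equation}

\emph{Step 2: small $r$.} No index has real part $7/4$. Therefore
$|\cI(\frac74+i\eta)|\geq c(1+\eta^4)$ for real $\eta$, and Plancherel's
theorem in the variable $\ln r$ gives
\[
\sum_{j\leq4}\|r^{-7/4}D^jy\|\leq C\|r^{-7/4}\cI(D)y\|.
\]
On the other hand,
\begin{equation}\label{eq:pert}
r^4L_{\xi,\mu}-\cI(D)=-2\xi^2r^2D(D-1)+\xi^4r^4+24-W(\mu r),
\end{equation}
and these coefficients are $O(r)$ near $0$, uniformly in $\xi$ and $\mu$.
So (\ref{eq:apriori}) holds for functions supported in $(0,2r_0)$, if
$r_0<1/2$ is small enough. Apply this to the product of $y$ with a cut-off
function equal to $1$ on $(0,r_0)$, and combine with (\ref{eq:large}):
\begin{equation}\label{eq:semi}
\|r^{-7/4}y\|\leq C\|r^{9/4}L_{\xi,\mu}y\|+C\|y\|_{H^3(r_0,r_1)}.
\end{equation}

\emph{Step 3: compactness.} Suppose the lemma is false. Then there are
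$y_i$ and $(\xi_i,\mu_i)\to(\xi,\mu)$ with $\|r^{-7/4}y_i\|=1$ and
$\|r^{9/4}L_{\xi_i,\mu_i}y_i\|\to0$. By interior estimates, the $y_i$ are
bounded in $H^4_{\rm loc}(0,\infty)$. A subsequence converges in
$H^3_{\rm loc}$ to a function $y$, which is not zero by (\ref{eq:semi}),
and which satisfies
\[
L_{\xi,\mu}y=0,\qquad\|r^{-7/4}y\|\leq1.
\]

\emph{Step 4: there is no such $y$.} Interior estimates on dyadic
intervals show that $r^{-7/4}D^jy\in L^2((0,1),dr/r)$ for $j\leq3$. By
(\ref{eq:pert}), Levinson's theorem applies to the vector
$(y,Dy,D^2y,D^3y)$ as $\ln r\to-\infty$. The modes with indices $-1$ and
$\frac32\pm i\tau$ must be absent, since otherwise this vector would have
length at least $cr^{3/2}$. After multiplying $y$ by a constant, we thus
have $D^jy\sim4^jr^4$ for $j\leq3$.

Put $h=y''-\xi^2y$. Then $y$, $y'$, $h$ and $h'$ are positive for small
$r$, and
\[
y''=\xi^2y+h,\qquad h''=\xi^2h+r^{-4}W(\mu r)y.
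\]
Since $W>0$, these four functions remain positive for all $r$. Hence
$y''\geq h(1)>0$ for $r\geq1$, and $y$ grows at least like $r^2$. This
contradicts $\|r^{-7/4}y\|\leq1$.
\end{proof}

\begin{lemma}\label{lem:ode}
If $\|r^{11/4}f\|<\infty$, the equation $L_{\xi,\mu}w=f$ has a solution,
depending linearly on $f$, such that
$\|r^{-5/4}w\|\leq C\|r^{11/4}f\|$. The constant is that of lemma
\ref{lem:apriori}.
\end{lemma}
\begin{proof}
For $y\in C_c^\infty(0,\infty)$, we have
\[
\Big|\int fy\,dr\Big|\leq\|r^{11/4}f\|\,\|r^{-7/4}y\|
\leq C\|r^{11/4}f\|\,\|r^{9/4}L_{\xi,\mu}y\|.
\]
By the Riesz theorem, the closure of the space of functions
$r^{9/4}L_{\xi,\mu}y$ contains a unique $h$ such that
$\int h\,r^{9/4}L_{\xi,\mu}y\,dr/r=\int fy\,dr$ for all $y$. It satisfies
$\|h\|\leq C\|r^{11/4}f\|$. Since $L_{\xi,\mu}$ is formally symmetric,
$w=r^{5/4}h$ is the desired solution.
\end{proof}

\subsection{The model problem on a cylinder}

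Let $V_\eps=\rho^{-4}W(\rho/\eps)$. Fix a cut-off function $\chi_0(\rho)$
equal to $1$ for $\rho\leq\rho_0/2$ and supported in $\rho<\rho_0$.
\begin{lemma}\label{lem:model}
There is a linear operator $G_0:Y\to X$, bounded independently of $\eps$,
such that $(P_0-V_\eps)G_0f=f$ on $\{\rho\leq\rho_0/2\}$.
\end{lemma}
\begin{proof}
Regard $\tilde f=\chi_0f$ as a function on $(0,\infty)\times\Sigma$, and
expand it in an orthonormal basis of eigenfunctions of $-\Delta_\gamma$.
On the eigenfunction with eigenvalue $\xi^2$, the operator $P_0-V_\eps$
acts as $L_{\xi,1/\eps}$. Applying lemma \ref{lem:ode} to each
coefficient, we obtain a solution $\tilde w$ of
$(P_0-V_\eps)\tilde w=\tilde f$. Let $\Lambda=(1-\Delta_\gamma)^{1/2}$.
Since the constant in the lemma does not depend on $\xi$,
\[
\|\rho^{-5/4}\Lambda^i\tilde w\|\leq C\|\rho^{11/4}\Lambda^i\tilde f\|
\leq C\|f\|_Y\qquad(0\leq i\leq k).
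\]
The norms are now those of $L^2(d\rho\,dv_\gamma/\rho)$.

The function $\Lambda^i\tilde w$ solves the same equation, with right-hand
side $\Lambda^i\tilde f$. Cover $\{0<\rho\leq\rho_0\}$, with bounded
overlap, by balls of radius comparable to $\rho$, and rescale each of them
to unit size. The rescaled operators are uniformly elliptic. All
derivatives of their coefficients are bounded independently of $\eps$,
because the functions $D^jW$ are bounded. Summing the interior estimates,
we find
\[
\sum_{j\leq4+k-i}\|\rho^{j-5/4}\nabla^j\Lambda^i\tilde w\,1_{\rho\leq\rho_0}\|
\leq C\|\rho^{-5/4}\Lambda^i\tilde w\|
+C\sum_{j\leq k-i}\|\rho^{j+11/4}\nabla^j\Lambda^i\tilde f\|.
\]
The right side is at most $C\|f\|_Y$. The left sides, for $0\leq i\leq k$,
control $\|\chi_0\tilde w\|_X$: in a product $Z^J$ containing $i$ fields on
$\Sigma$, these are controlled by $\Lambda^i$, and each factor $D$ by
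$\rho\nabla$. We set $G_0f=\chi_0\tilde w$.
\end{proof}

\subsection{Proof of theorem \ref{th:linear}}

By (\ref{eq:E}), $L:X\to Y$ is bounded independently of $\eps$. Given
$f\in Y$, let
\[
w_1=G_0f,\qquad f_1=f-Lw_1.
\]
On $\{\rho\leq\rho_0/2\}$, we have $L=P-V_\eps e^{4\varphi}$, and therefore
\[
f_1=(P_0-P)w_1+V_\eps(e^{4\varphi}-1)w_1.
\]
By (\ref{eq:P0}), and since $V_\eps(e^{4\varphi}-1)=O_b(\rho^{-3})$, both
terms gain a factor $\rho$. Away from $\Sigma$ the weights play no role.
Hence
\[
\|f_1\|_{-7/4}\leq C\|f\|_Y.
\]

Let $\chi_\delta=\chi(\rho/\delta)$, where $\chi=1$ on $[0,1]$ and $\chi=0$
on $[2,\infty)$. Then $\chi_\delta=O_b(\delta/\rho)$ uniformly in $\delta$,
so that
\[
\|\chi_\delta f_1\|_Y\leq C\delta\|f\|_Y,\qquad
\|(1-\chi_\delta)f_1\|_{H^k(M)}\leq C_\delta\|f\|_Y.
\]
We remove the second part by solving the clamped problem:
\[
w_2=G_P\big((1-\chi_\delta)f_1\big)\in H^{k+4}(M).
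\]
Since $w_2$ and $\nabla w_2$ vanish on $\Sigma$, Hardy's inequality shows
that $w_2/\rho^2$ and $\nabla w_2/\rho$ belong to
$H^k(M)\subset H_{-1/2}$. So do $\nabla^jw_2$ for $2\leq j\leq4$.
Therefore
\[
\|w_2\|_X+\|w_2\|_{3/2}\leq C_\delta\|f\|_Y.
\]
By (\ref{eq:E}), $\rho^{1/4}E=O_b(\eps^{1/4})$. It follows that
$\|4Ke^{4u_0}w_2\|_Y\leq C_\delta\eps^{1/4}\|f\|_Y$. Now
\[
f-L(w_1+w_2)=\chi_\delta f_1+4Ke^{4u_0}w_2,
\]
and the norm of this function in $Y$ is at most
$(C\delta+C_\delta\eps^{1/4})\|f\|_Y$. Fix $\delta$ with $C\delta\leq1/4$.
For small $\eps$, the linear map $f\mapsto w_1+w_2$ is uniformly bounded,
and is a right inverse of $L$ up to an error of norm at most $1/2$. A
Neumann series gives an exact right inverse $G_\eps$, which is uniformly
bounded. \qed

\section{Proof of theorem \ref{th:fixed}}
\label{sec:fixed}

Functions in $X$ are small in the layer, and $e^{4u_0}$ is small outside
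it. To use both facts, write
\[
\cN(w)=K\rho^{-4}\sum_{j\geq1}\frac{4^{j+1}}{(j+1)!}\,
(\rho^jE)\,\Big(\frac w\rho\Big)^jw.
\]
By (\ref{eq:E}) and the inequality $t^je^{-t}\leq j!$, we have
\[
|Z^J(\rho^jE)|\leq(C\eps)^jj!\qquad(j\geq1,\ |J|\leq k),
\]
with $C$ independent of $j$. Also $\|w/\rho\|_0\leq C\|w\|_X$. Let
$\|w\|_X,\|w'\|_X\leq m$. In the identity
\[
w^{j+1}-w'^{\,j+1}=\rho^j(w-w')\sum_{i=0}^j(w/\rho)^i(w'/\rho)^{j-i},
\]
we estimate each product by (\ref{eq:sobolev}). This gives
\[
\|\cN(w)-\cN(w')\|_Y\leq C\sum_{j\geq1}(C\eps m)^j\,\|w-w'\|_X
\leq C'\eps m\|w-w'\|_X,
\]
provided that $\eps m$ is small.

By theorems \ref{th:error} and \ref{th:linear},
$\|G_\eps\cE\|_X\leq C_0\eps^{-1/4}$. Take $m=2C_0\eps^{-1/4}$, so that
$\eps m\to0$. For small $\eps$, the map
\[
w\mapsto G_\eps(-\cE+\cN(w))
\]
is a contraction of the closed ball of radius $m$ in $X$ into itself. Its
fixed point solves (\ref{eq:w}). \qed

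\section{Boundary regularity and proof of theorem \ref{th:main}}
\label{sec:decay}

\subsection{Proof of theorem \ref{th:decay}}

By theorem \ref{th:fixed} and (\ref{eq:sobolev}),
\begin{equation}\label{eq:sup}
|Z^Jw|\leq C\eps^{-1/4}\rho^{5/4}=C\eps t^{5/4}\qquad(|J|\leq7).
\end{equation}
We work in $\{t\leq1\}$, with local coordinates $x$ on $\Sigma$. The
coefficient of $\pa_\rho^4$ in $P$ equals $1$. Therefore
\[
\rho^4P=\cI(D)+24+\rho B,
\]
where $B$ is a polynomial of degree four in $D$ and $\pa_x$, with smooth
coefficients. Equation (\ref{eq:w}) becomes
\[
\cI(D)w=-\rho^4\cE-\rho Bw+6(E-1)(e^{4w}-1)+6(e^{4w}-1-4w).
\]
Theorem \ref{th:error} gives $\rho^4\cE=O_b(\eps t^2)$. By (\ref{eq:E}) and
(\ref{eq:sup}), the other three terms, and their $x$-derivatives of order
at most three, are $O(\eps t^{9/4})$. Thus, if $y$ is an $x$-derivative of
$w$ of order at most three,
\[
f:=\cI(D)y=O(\eps t^2),\qquad D^jy=O(\eps t^{5/4})\quad(j\leq3).
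\]

For each index $\lambda$, let $y_\lambda=\cI_\lambda(D)y$, where
$\cI_\lambda(\zeta)=\cI(\zeta)/(\zeta-\lambda)$. Then
$(D-\lambda)y_\lambda=f$. For $\lambda=-1$, we integrate from $0$, and find
\[
y_{-1}=t^{-1}\int_0^tf\,dr=O(\eps t^2).
\]
For the other three indices, we integrate from $1$, and find
\[
y_\lambda=t^\lambda\Big(y_\lambda(1)-\int_t^1r^{-\lambda-1}f\,dr\Big)
=O(\eps t^{3/2}).
\]
The indices being distinct, the $\cI_\lambda$ form a basis of the
polynomials of degree at most three. Hence $D^jy=O(\eps t^{3/2})$ for
$j\leq3$. \qed

\subsection{End of the proof of theorem \ref{th:main}}
\label{ssec:end}

The function $u_0+w$ solves the normalized equation, and is smooth in the
interior by elliptic regularity. We now undo the normalization. From here
on, $g$, $P$, $Q$ and $K$ are the original data, and the solution of
(\ref{eq:main}) is
\[
u_\eps=u_0+w+\omega'=-\ln\rho+\varphi+\omega'+\zeta,\qquad
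\zeta=\Theta(t)+w.
\]
Property (c) follows from (\ref{eq:u0}), theorem \ref{th:profile}(i) and
(\ref{eq:sup}).

Fix a small $\eps$, and write
\[
v=\rho\,e^{-\varphi-\omega'}+\rho\,e^{-\varphi-\omega'}(e^{-\zeta}-1).
\]
The first term is smooth. By theorems \ref{th:profile} and \ref{th:decay},
$\nabla^j\zeta=O(\rho^{3/2-j})$ for $j\leq3$. So the second term is
$O(\rho^{5/2})$, and its derivatives of order $j\leq3$ are
$O(\rho^{5/2-j})$. It is therefore of class $C^{2+1/2}$ up to $\Sigma$. On
$\Sigma$, we have $|\nabla v|=e^{-\omega'}|\nabla\rho|=(K/6)^{1/4}$.

Assume now that $K=6$ near $\Sigma$, and let $d$ be the distance to
$\Sigma$ for $g$. Then
\[
-\ln\rho+\varphi+\omega'=-\ln d+\psi,
\]
where $\psi$ is smooth near $\Sigma$ and vanishes on $\Sigma$. Formula
(\ref{eq:error}), with $U$ replaced by $-\ln t$, shows that this function
solves (\ref{eq:main}) up to an error $O(d^{-2})$. On the other hand, since
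$P-\Delta^2$ has order at most two,
\[
P(-\ln d+\psi)+Q-6d^{-4}e^{4\psi}=-4d^{-3}\Delta d-24d^{-4}\psi+O(d^{-2}).
\]
Hence $\psi=\frac16Hd+O(d^2)$, and $v=de^{-\psi-\zeta}$ satisfies
(\ref{eq:exp}). This proves (a).

Finally, suppose that $v$ is of class $C^{2+\alpha}$ near a point of
$\Sigma$, with $1/2<\alpha<1$. Along the normal through this point,
$e^{-\zeta}=ve^{\varphi+\omega'}/\rho$ is a $C^{1+\alpha}$ function of
$\rho$, and so is $\zeta$. Since $\zeta=O(\rho^{3/2})$, this forces
$\zeta=O(\rho^{1+\alpha})$. But theorems \ref{th:profile} and
\ref{th:decay} give
\[
\limsup_{t\to0}t^{-3/2}|\zeta|\geq\limsup_{t\to0}t^{-3/2}|\Theta|-C\eps,
\]
and the right side is positive for small $\eps$. This contradiction proves
(b). \qed

\end{document}
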